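\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\e}{\mathbf{e}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Filtrations of finite $p$-groups realized by ramification groups over local fields of positive characteristic}
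\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which filtrations of a finite $p$-group $G$ are upper ramification filtrations over $k((t))$, where $k$ is an infinite perfect field of characteristic $p$. Marshall (1971) treated abelian groups. For every $G$, we prove that a filtration with $[G^u,G^w]\subset G^{u+w}$ and $(G^u)^p\subset G^{pu}$ occurs if and only if its graded restricted Lie algebra is generated in integral degrees prime to $p$. For $p=2$ these inclusions are also necessary when the jumps avoid finitely many hyperplanes. This solves the problem for all finite $2$-groups away from those hyperplanes. For groups of exponent $p$ and class less than $p$, we show that the corresponding sharp condition is $[G^u,G^w]\subset G^{u+w/p}$.

\medskip
\noindent\textbf{Mathematical Subject Classification:} 11S15, 12F12, 20D15
\end{abstract}

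\section{Introduction}

Let $K=k((t))$, where $k$ is a perfect field of characteristic $p>0$, which we take to be infinite in this introduction. The Galois group $G$ of a totally ramified finite $p$-extension of $K$ carries the upper ramification filtration $(G^u)_{u>0}$ of \cite{Se}, IV, \S 3. It is a classical problem to decide which filtered groups arise in this way.

For $G=\Z/p\Z$, Artin--Schreier theory shows that the possible jumps are the positive integers prime to $p$. For abelian groups the problem was studied by Marshall \cite{Mar} and Miki \cite{Mi}, among others, and the jumps can be read from a defining equation \cite{Br}. For arbitrary groups, Maus \cite{Mau} determined which chains of subgroups occur when the positions of the jumps are ignored.

Much less is known about the positions of the jumps when $G$ is not abelian. Elder \cite{El} classified them for groups of order $p^3$. Imai calculated them from a defining equation for some groups of maximal class \cite{Im1} and for unitriangular groups of size at most $p+2$ \cite{Im2}. For an arbitrary $p$-group, the strongest result known to us is that of Elder and Keating (\cite{EK}, Corollary 4.6). Given a chief series of $G$, they found a constant $M$ such that all integers $u_1<\cdots<u_n$ prime to $p$ with $u_{i+1}>Mu_i$ occur as its jumps.

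In this paper we obtain necessary and sufficient conditions, with no restriction on the order, the exponent or the nilpotency class. Call a filtration a \emph{Lazard filtration} if
\begin{equation}\label{eL}
[G^u,G^w]\subset G^{u+w},\qquad (G^u)^p\subset G^{pu}\qquad (u,w>0).
\end{equation}
Its associated graded group $\Gr G$ is then a restricted Lie algebra. Our main theorem, Theorem \ref{tA}, is the following.
\begin{quote}
\emph{A Lazard filtration of a finite $p$-group is a ramification filtration if and only if $\Gr G$ is generated by its components of integral degree prime to $p$.}
\end{quote}
For example, the Zassenhaus filtration of every finite $p$-group is a ramification filtration, with its usual numbering. Moreover, one can always take $M=p$ in the result of Elder and Keating.

We then determine how far \eqref{eL} is necessary. If $|G|=p^n$, the jumps counted with multiplicity form a vector in $\mathbb{Q}^n$. We say that the filtration is \emph{in general position} if this vector avoids the finitely many hyperplanes of Definition \ref{dgp}.
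\begin{enumerate}[(1)]
\item For $p=2$ and every $G$, a filtration in general position is a ramification filtration if and only if it satisfies \eqref{eL} and its jumps are odd integers (Theorem \ref{tB}). This gives an asymptotic formula for the number of ramification filtrations of any finite $2$-group (Corollary \ref{ccount}).
\item For every $p$ and $G$, the inequalities \eqref{eL} describe the largest region in which all vectors of integers prime to $p$ occur (Theorem \ref{tC}).
\item If $p$ is odd and $G$ has exponent $p$ and class $c<p$, a ramification filtration in general position has integral jumps and satisfies
\begin{equation}\label{eI}
[G^u,G^w]\subset G^{u+w/p}\qquad(u,w>0).
\end{equation}
Conversely, a filtration with these two properties occurs if no sum of at most $c$ jumps is divisible by $p$ (Theorem \ref{tD}). The shift $w/p$ is the one which appears in the formulas of \cite{Im1}.
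\end{enumerate}
We do not solve the whole problem. Among filtrations violating \eqref{eL}, we do not classify those on the excluded hyperplanes, nor, for odd $p$, the groups and residue classes not covered by (3).

Our calculations are related to the work of Abrashkin \cite{Ab1}, \cite{Ab2}. In class less than $p$, he described the ramification groups by Frobenius conjugates of the logarithmic derivative of a defining equation. Proposition \ref{plie} is a form of his description adapted to \eqref{eI}, for which we give a direct proof. For unitriangular groups of size at most $p+2$, reduced equations and weighted estimates like those of Proposition \ref{palg} appear in \cite{Im2}. To avoid any restriction on the class, we combine the geometric description of ramification groups of Abbes and Saito \cite{AS} with the filtrations of group algebras of Jennings and Lazard \cite{Je}, \cite{La}.

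The paper has four further sections. In Section \ref{s2}, we recall defining equations, and we express ramification groups as monodromy groups over discs. In Section \ref{s3}, we introduce the filtrations and the \emph{flat} elements of $\Gr G\otimes k$, which are graded connections with vanishing $p$-curvature. We show that the flat elements span the subalgebra generated in degrees prime to $p$.

In Section \ref{s4}, we calculate ramification groups. A homomorphism from the absolute Galois group of $K$ to $G$ which respects a Lazard filtration has a symbol in $\Gr G\otimes k$. The key point is that the symbols are exactly the flat elements.

In Section \ref{s5}, we prove the theorems. For the necessary conditions, we move the last jump upwards until the required inequalities hold. The symbol then vanishes in the new top degree, and the differential equation which it satisfies gives a contradiction unless the jump has not moved.

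\section{Preliminaries}\label{s2}

Let $k$ be any perfect field of characteristic $p$ and $K=k((t))$. Let $K_s$ be a separable closure, $G_K=\Gal(K_s/K)$, and $G_K^u$ the upper ramification groups. Homomorphisms from $G_K$ are continuous. Let $C$ be the completion of an algebraic closure of $K_s$, with valuation $v$ such that $v(t)=1$, valuation ring $\mathcal{O}_C$ and maximal ideal $\m$. We identify its residue field with the algebraic closure $\bar k\subset C$ of $k$, and fix compatible powers $t^r\in C$ for $r\in\mathbb{Q}$. Put $\theta=t\,d/dt$.

Unmarked tensor products are over $\Fp$. For a finite-dimensional $\Fp$-vector space $V$ and a commutative $\Fp$-algebra $S$, let $F$ act on $V\otimes S$ through the $p$-th power map of $S$. For $\xi\in V\otimes\bar k$, let $\langle\xi\rangle$ be the smallest subspace $V'\subset V$ such that $\xi\in V'\otimes \bar k$. We have $\langle F(\xi)\rangle=\langle\xi\rangle$.

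We use unipotent groups $U$ of two kinds, both written $U(S)=\{\e(x)\mid x\in\uu\otimes S\}$.
\begin{enumerate}[(I)]
\item $\uu$ is a finite-dimensional nilpotent associative $\Fp$-algebra, and $\e(x)=1+x$.
\item $\uu$ is a finite-dimensional Lie algebra over $\Fp$ of class less than $p$, and $\e(x)=\exp(x)$, with the Campbell--Hausdorff product.
\end{enumerate}
Call a subspace $V\subset\uu$ \emph{central} if $V\uu=\uu V=0$ in case (I), and if $[V,\uu]=0$ in case (II). Then $\e(x+z)=\e(x)\e(z)=\e(z)\e(x)$ for $z\in V\otimes S$. For $E\in U(S)$, the equation
\begin{equation}\label{eLang}
F(Y)=EY
\end{equation}
defines a finite \'etale right $U(\Fp)$-torsor over $S$. Lifting a solution from $\uu/V$ to $\uu$ amounts to solving Artin--Schreier equations. If $E\in U(K)$ and $Y\in U(K_s)$ satisfy \eqref{eLang}, we say that $(E,Y)$ \emph{defines} the homomorphism $\rho:G_K\to U(\Fp)$ given by $\rho(\sigma)=Y^{-1}\sigma(Y)$. We call $E$ \emph{reduced} if
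\begin{equation}\label{ered}
E=\e\Bigl(D_0+\sum_{a>0,\ p\nmid a}t^{-a}D_a\Bigr),\qquad D_a\in\uu\otimes k .
\end{equation}

\begin{lemm}\label{lred}
Every homomorphism $\rho:G_K\to U(\Fp)$ is defined by a pair $(E,Y)$ with $E$ reduced. If $k=\bar k$, we can take $D_0=0$.
\end{lemm}

\begin{proof}
Let $V\neq0$ be central. By induction on $\dim\uu$, such a pair exists modulo $V$. Lift it to a pair $(E_1,Y_1)$ of the same form, defining $\rho_1$. Then $\rho=\rho_1\e(\chi)$ for a homomorphism $\chi:G_K\to V$. By Artin--Schreier theory, $\chi(\sigma)=\sigma(z)-z$, where $x=F(z)-z$ lies in $V\otimes(k\oplus\bigoplus_{p\nmid a>0}kt^{-a})$. The constant term can be removed if $k=\bar k$. Take $E=E_1\e(x)$ and $Y=Y_1\e(z)$.
\end{proof}

Let $B=C\langle\eta\rangle$ be the Tate algebra, $B^{\circ\circ}$ the set of its elements of Gauss norm less than $1$, and $\pi_B$ the \'etale fundamental group of $\operatorname{Spec}B$. For a rational number $r>0$, define a continuous $k$-algebra homomorphism
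\[
\iota_r:K\to B,\qquad t\mapsto t(1+t^r\eta).
\]
It induces $j_r:\pi_B\to G_K$, well defined up to conjugation. The following is the description of ramification groups from \cite{AS} in our setting.

\begin{lemm}\label{ldisc}
For a homomorphism $\rho$ from $G_K$ to a finite $p$-group $G$, we have $\rho(j_r(\pi_B))=\rho(G_K^r)$.
\end{lemm}

\begin{proof}
Since $\iota_r$ extends to $\bar k((t))$, we may assume that $k=\bar k$ and that $\rho$ is surjective. Let $K'=k((\pi))$ be the corresponding extension, $N=|G|$, $G^r=\rho(G_K^r)$ and $H=\rho(j_r(\pi_B))$. The affinoid space $X$ of $K'\otimes_{K,\iota_r}B$ has $[G:H]$ connected components. It suffices to show that this number is $[G:G^r]$, because the same assertion for $G/G^r$ gives $H\subset G^r$.

Write $t=f(\pi)$ with $f\in k[[x]]$. Then $X$ is defined by $v(x)>0$, $v(\eta)\geq0$ and $f(x)=t(1+t^r\eta)$. Hence
\[
X\simeq\{x\mid v(x)>0,\ v(f(x)-t)\geq1+r\}.
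\]
By Weierstrass preparation, $v(f(x)-t)=\sum_{\sigma\in G}v(x-\sigma\pi)$. Put $i(\sigma)=Nv(\sigma\pi/\pi-1)$. If $\tau\pi$ is a conjugate nearest to $x$ and $s=Nv(x/\tau\pi-1)$, we get
\[
v(f(x)-t)-1=\frac1N\sum_{\sigma\in G}\min(s,i(\sigma)).
\]
For $s\geq0$ the right-hand side is the Herbrand function $\varphi_{K'/K}(s)$, by \cite{Se}, IV, \S 3, Lemma 3. Thus $X$ is the union of the closed discs $Nv(x/\tau\pi-1)\geq\psi_{K'/K}(r)$ for $\tau\in G$. Two of them coincide if the elements $\tau$ lie in the same coset of $G^r$, and are disjoint otherwise.
\end{proof}

For $\xi\in V\otimes\bar k$, let $\chi_\xi:\pi_B\to V$ be the character of the torsor $F(z)-z=\xi\eta$. If $z\in B$ and $c\in\bar k$ satisfy $z^p-z=c\eta$, then $z$ has norm at most $1$, and its reduction in $\bar k[\eta]$ shows that $c=0$. So a linear form on $V$ kills $\chi_\xi$ if and only if it kills $\xi$. Therefore the additive map $\xi\mapsto\chi_\xi$ is injective, and the image of $\chi_\xi$ is $\langle\xi\rangle$.

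\begin{lemm}\label{ltool}
Let $(E,Y)$ define $\rho$, and regard $E$ and $Y$ as constants in $U(C)\subset U(B)$. Suppose that
\[
Y^{-1}E^{-1}\iota_r(E)Y=\e(\xi\eta+x),
\]
where $\xi\in V\otimes\bar k$ for a central subspace $V$, and $x\in\uu\otimes B^{\circ\circ}$. Then $\rho\circ j_r=\e(\chi_\xi)$ and $\rho(G_K^r)=\e(\langle\xi\rangle)$.
\end{lemm}

\begin{proof}
The homomorphism $\rho\circ j_r$ belongs to the torsor $F(Y')=\iota_r(E)Y'$. Put $M=\e(x)$. The product $\Theta=M^{-1}F(M)^{-1}F^2(M)^{-1}\cdots$ converges in $U(B)$ and satisfies $F(\Theta)=M\Theta$. The substitution $Y'=Y\Theta Y''$ turns the torsor into $F(Y'')=\e(\xi\eta)Y''$. So $\rho\circ j_r$ is conjugate to the central character $\e(\chi_\xi)$, and hence equal to it. Now apply Lemma \ref{ldisc}.
\end{proof}

\section{Filtrations}\label{s3}

A \emph{filtration} of a finite $p$-group $G$ is a decreasing left continuous family $(G^u)_{u>0}$ of normal subgroups, equal to $G$ for small $u$ and trivial for large $u$, with rational jumps. Here $u$ is a \emph{jump} if $\Gr^uG=G^u/G^{u+}$ is nontrivial, where $G^{u+}=\bigcup_{w>u}G^w$. The \emph{weight} of $x\in G$ is $\wt(x)=\sup\{u\mid x\in G^u\}$. Quotients carry the image filtration. We use the same terms for filtrations of algebras by ideals.

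\begin{defi}
A homomorphism $\rho:G_K\to G$ is \emph{filtered} if $\rho(G_K^u)\subset G^u$ for all $u>0$. It \emph{realizes} the filtration if equality holds for all $u>0$. A filtration realized by some $\rho$ is a \emph{ramification filtration}.
\end{defi}

It is enough to test these conditions for rational $u$. By descending induction on the jumps, a filtered $\rho$ realizes the filtration if and only if $G_K^u\to\Gr^uG$ is surjective for every jump $u$.

\begin{defi}\label{dgp}
A filtration of a group of order $p^n$ is \emph{in general position} if it has $n$ distinct jumps $u_1<\cdots<u_n$, and $\sum m_iu_i\neq0$ for every nonzero $(m_i)\in\Z^n$ with $|m_i|\leq p+1$ for all $i$.
\end{defi}

For the rest of this section, let $G$ have a Lazard filtration. The commutator and the $p$-th power make $L=\bigoplus_uL_u$, where $L_u=\Gr^uG$, a restricted Lie algebra. Let $\aug$ be the augmentation ideal of $\Fp[G]$, which is nilpotent. Let $\aug^u$ be the span of the products $(x_1-1)\cdots(x_s-1)$ with $\sum\wt(x_i)\geq u$, so that $\aug^u\aug^w\subset\aug^{u+w}$. We use the following theorem. It is usually stated for integral jumps, to which we reduce by rescaling.

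\begin{prop}[Jennings, Lazard; \cite{La}, Chapter I, and \cite{Pa}, Chapter III]\label{pJL}
We have $G\cap(1+\aug^u)=G^u$ for all $u$. The map $x\mapsto x-1$ embeds $L$ in the associative algebra $\Gr\aug$ as a restricted Lie subalgebra.
\end{prop}

Let $L_\Z$ be the sum of the $L_w$ with $w\in\Z$, and $L'$ the sum of those with $w\in\Z$ prime to $p$. Let $L''\subset L_\Z$ be the restricted Lie subalgebra generated by $L'$. On the algebra $R=\Fp\oplus\bigoplus_{w\in\Z_{>0}}\Gr^w\aug$, let $\theta$ be the derivation which is multiplication by $-w$ in degree $w$. This notation agrees with $\theta(t^{-w})=-wt^{-w}$, and we have $\theta^p=\theta$.

\begin{defi}
Let $S$ be a commutative $\Fp$-algebra. An element $\omega\in L_\Z\otimes S$ is \emph{flat} if $(\theta+\omega)^p=\theta+\omega$ as operators on $R\otimes S$, where $\omega$ acts by left multiplication.
\end{defi}

By Jacobson's formula (\cite{Ja}, V, \S 7), the operator $(\theta+\omega)^p-(\theta+\omega)$ is left multiplication by
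\begin{equation}\label{ePsi}
\Psi(\omega)=\theta^{p-1}(\omega)-\omega+\omega^{[p]}+Q(\omega)\in L_\Z\otimes S.
\end{equation}
Here $Q(\omega)$ is a universal linear combination of brackets of length between $2$ and $p-1$ in the elements $\theta^i(\omega)$. In particular, $Q=0$ for $p=2$.

\begin{lemm}\label{lflat}
\begin{enumerate}[(a)]
\item The projection from the set of flat elements of $L_\Z\otimes S$ to $L'\otimes S$ is bijective. Its inverse is a polynomial map $\Phi=\sum_w\Phi_w$ defined over $\Fp$, independent of $S$, with values in $L''\otimes S$.
\item If $S$ is an infinite field, the flat elements span $L''\otimes S$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) In a degree $w$ divisible by $p$, the equation $\Psi(\omega)_w=0$ reads
\[
\omega_w=(\omega^{[p]}+Q(\omega))_w.
\]
The right-hand side involves only components of degree less than $w$. These equations define $\Phi$ recursively, and every flat element is $\Phi$ of its projection.

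Conversely, let $\omega=\Phi(x)$. Then $\Psi(\omega)$ has components only in degrees prime to $p$. Since it commutes with $\theta+\omega$, we have $\theta(\Psi(\omega))+[\omega,\Psi(\omega)]=0$. So its lowest nonzero component would be killed by $\theta$, which is impossible. Hence $\Psi(\omega)=0$.

(b) Let $V\subset L''\otimes S$ be the span of the flat elements. If a linear form $\lambda$ on $L_\Z\otimes S$ kills $V$, then the polynomial $\lambda\circ\Phi$ is zero. By (a), $\lambda$ also kills all flat elements over $S[\epsilon]/(\epsilon^2)$. For flat $\omega$ and any $x\in L_\Z\otimes S$, the identity
\[
(1+\epsilon x)(\theta+\omega)(1-\epsilon x)=\theta+\omega+\epsilon([x,\omega]-\theta(x))
\]
produces such an element. Therefore $[x,\omega]-\theta(x)\in V$.

Taking $\omega=0$, we see that $V$ contains the image of $\theta$, which is $L'\otimes S$. It follows that $[x,\omega]\in V$, so $V$ is an ideal. Now \eqref{ePsi} shows that $\omega^{[p]}\in V$ for flat $\omega$. By Jacobson's formula, $V$ is stable under the $p$-th power map. Thus $V=L''\otimes S$.
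\end{proof}

\section{Calculation of the Ramification Groups}\label{s4}

A bar denotes the class of an element in a graded quotient. For a polynomial in $t^{-1}$, a coefficient with non-integral index is understood to be zero. We will use the following consequence of \eqref{eLang}, valid in $U(C)$ for all $N\geq1$:
\begin{equation}\label{eY}
Y=F^{-1}(E)F^{-2}(E)\cdots F^{-N}(E)F^{-N}(Y).
\end{equation}

\begin{prop}\label{palg}
Let $\uu$ be of type \textup{(I)}, with a filtration such that $\uu^u\uu^w\subset\uu^{u+w}$, and filter $1+\uu$ by the subgroups $1+\uu^u$. Let $(E,Y)$ define $\rho$, with $E$ reduced as in \eqref{ered}.
\begin{enumerate}[(a)]
\item Suppose that $D_a\in\uu^a\otimes k$ for all $a>0$. Then $E^{-1}\theta(E)=\sum_{b>0}t^{-b}\omega_b$ with $\omega_b\in\uu^b\otimes k$. For every rational $r>0$, the reduction of $\rho\circ j_r$ modulo $\uu^{r+}$ is $1+\chi_{\bar\omega_r}$. In particular, $\rho$ is filtered.
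\item Conversely, if $\rho$ is filtered, then $D_a\in\uu^a\otimes k$ for all $a>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first assertion follows by expanding $E^{-1}$ as a geometric series. For the second, we may assume $\uu^{r+}=0$, so that $\uu^r$ is central. Put
\[
\Lambda=\sum_{u\in\mathbb{Q}_{>0}}\uu^u\otimes t^{-u}\mathcal{O}_C .
\]
This lattice is closed under multiplication. We have $E\in1+\Lambda$, $F^{-1}(\Lambda)\subset\m\Lambda$ and $t^r\Lambda\subset\uu\otimes\mathcal{O}_C$. The valuations of the nonzero coordinates of $F^{-N}(Y)-1$ tend to $0$, so $F^{-N}(Y)\in1+\m\Lambda$ for large $N$. By \eqref{eY}, we get $Y\in1+\m\Lambda$.

Let $E(h)\in1+\Lambda[[h]]$ be obtained from $E$ by substituting $t(1+h)$ for $t$. Then
\[
Y^{-1}E^{-1}E(h)Y\in1+h\bigl(E^{-1}\theta(E)+\m\Lambda\bigr)+h^2\Lambda[[h]].
\]
For $h=t^r\eta$, this is congruent to $1+\omega_r\eta$ modulo $\uu\otimes B^{\circ\circ}$. Lemma \ref{ltool} applies.

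(b) Suppose that $\wt(D_a)<a$ for some $a>0$, and let $w$ be the smallest weight of such a $D_a$. Pass to $\uu/\uu^{w+}$. Then $\uu^w$ is central, and $D_b\in\uu^{\min(b,w)}\otimes k$ for all $b>0$. The largest index $a$ with $D_a\neq0$ satisfies $a>w$.

Change the filtration by moving its last jump from $w$ to $a$. The new filtration is multiplicative, since $\uu^w$ is central, and (a) applies to it. Write $E=E_1+\sum_{b>w}t^{-b}D_b$. Then
\[
E^{-1}\theta(E)=E_1^{-1}\theta(E_1)-\sum_{b>w}bt^{-b}D_b,
\]
and the first term has pole order at most $w$. So $\omega_a=-aD_a\neq0$, and $\rho(G_K^a)$ is nontrivial modulo $\uu^{w+}$. Thus $\rho$ is not filtered.
\end{proof}

\begin{prop}\label{psym}
Let $G$ have a Lazard filtration, and let $L=\Gr G$.
\begin{enumerate}[(a)]
\item Let $\rho:G_K\to G$ be filtered. There is a unique $\omega(\rho)=\sum_r\omega_r\in L\otimes k$ such that, for every rational $r>0$, the reduction of $\rho\circ j_r$ modulo $G^{r+}$ is $\chi_{\omega_r}$. This element lies in $L_\Z\otimes k$ and is flat. The image of $G_K^r$ in $L_r$ is $\langle\omega_r\rangle$.
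\item Every flat $\omega\in L_\Z\otimes k$ equals $\omega(\rho)$ for some filtered $\rho$. More precisely, let $w$ be the last jump and $Z=G^w$. If $\rho_0:G_K\to G/Z$ is filtered and $\omega(\rho_0)$ is the image of $\omega$, then $\rho$ can be chosen to lift $\rho_0$.
\end{enumerate}
\end{prop}

We call $\omega(\rho)$ the \emph{symbol} of $\rho$. Its characterization shows that it is compatible with passage to $G/Z$.

\begin{proof}
(a) View $\rho$ as a filtered homomorphism to $1+\aug$, and take a reduced $E$ by Lemma \ref{lred}. By Proposition \ref{palg}, we have $D_a\in\aug^a\otimes k$ for $a>0$, and $\rho\circ j_r$ reduces to $\chi_{\omega_r}$, where
\[
\sum_r\omega_r=\bar E^{-1}\theta(\bar E),\qquad \bar E=1+\sum_{a>0}\bar D_a\in R\otimes k .
\]
The term $D_0$ does not contribute, because it has positive weight. By Lemma \ref{ldisc}, the image $\langle\omega_r\rangle$ of $\chi_{\omega_r}$ is the image of $G_K^r$. It therefore lies in the subspace $L_r\subset\Gr^r\aug$, and $\omega_r\in L_r\otimes k$. The operator $\theta+\omega(\rho)=\bar E^{-1}\circ\theta\circ\bar E$ is conjugate to $\theta$, so $\omega(\rho)$ is flat. Uniqueness follows from the injectivity of $\xi\mapsto\chi_\xi$.

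(b) The image of $\omega$ is flat by \eqref{ePsi}. So, by induction on $|G|$, it suffices to prove the second assertion. Put $\uu=\aug/\aug^{w+}$. By Proposition \ref{pJL}, $G$ embeds in $1+\uu$, with $G\cap(1+\uu^u)=G^u$. The set $V=\{z-1\mid z\in Z\}$ is a central subspace of $\uu$. The kernel of $1+\uu\to1+\uu/V$ is exactly $Z$, so the inverse image of $G/Z$ is $G$.

Define $\rho_0:G_K\to1+\uu/V$ by a reduced pair. By Proposition \ref{palg}(b), its coefficients $D_a$ with $a>0$ lift to $\uu^a\otimes k$. Lift them in this way, and lift $D_0$ and the solution as well. The resulting pair $(E,Y)$ defines a lift $\rho$ of $\rho_0$. It takes values in $G$, and it is filtered by Proposition \ref{palg}(a).

The flat elements $\omega(\rho)$ and $\omega$ agree in degrees less than $w$. By Lemma \ref{lflat}(a), they are equal unless $w$ is an integer prime to $p$. In that case, adding $t^{-w}\delta$ to $E$, with $\delta\in V\otimes k$, changes the symbol by $-w\delta$. A suitable $\delta$ gives $\omega(\rho)=\omega$.
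\end{proof}

We next treat the weaker condition \eqref{eI} for groups of type (II). Let $\g$ be a finite-dimensional Lie algebra over $\Fp$ of class less than $p$. For $E=\exp(D)$ with $D\in\g\otimes K$, the logarithmic derivative is
\begin{equation}\label{edlog}
E^{-1}\theta(E)=\sum_{i=0}^{p-2}\frac{(-\ad D)^i(\theta D)}{(i+1)!}.
\end{equation}

\begin{prop}\label{plie}
Let $\g$ have a filtration such that $[\g^u,\g^w]\subset\g^{u+w/p}$ for all $u,w>0$. Let $(E,Y)$ define $\rho:G_K\to\exp(\g)$, with $E$ reduced and $D_0=0$. Put
\[
\omega=E^{-1}\theta(E)=\sum_bt^{-b}\omega_b,\qquad \Xi=\Ad(E)^{-1}F(\omega)=\sum_mt^{-m}\Xi_m ,
\]
and suppose that $\omega_b\in\g^b\otimes k$ for all $b$.
\begin{enumerate}[(a)]
\item We have $\Xi_m\in\g^{m/p}\otimes k$. The difference $\Xi_m-F(\omega_{m/p})$ is a sum of elements $[\omega_b,x]$ with $0<b<m$ and $x\in\g^{(m-b)/p}\otimes k$. Moreover,
\begin{equation}\label{eXi}
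m\,\Xi_m=\sum_{0<b<m}[\omega_b,\Xi_{m-b}].
\end{equation}
\item The homomorphism $\rho$ is filtered, and the image of $G_K^r$ in $\Gr^r\g$ is $\langle\bar\Xi_{pr}\rangle$ for every rational $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\mathfrak h\subset\g\otimes K$ be the Lie algebra over $k$ generated by the $t^{-b}\omega_b$. By \eqref{edlog}, $\omega_a+aD_a$ is a combination of brackets of at least two $D_b$ whose indices add up to $a$. By induction, each $t^{-a}D_a$ lies in $\mathfrak h$. Hence $\Ad(E)^{\pm1}-1$ is a $k$-linear combination of nonempty products of the operators $T_b=t^{-b}\ad\omega_b$. This proves the first two assertions. Since $\theta(F(\omega))=0$, we have $\theta(\Xi)=-[\omega,\Xi]$, which is \eqref{eXi}.

(b) We may assume $\g^{r+}=0$. Then $\g^r$ is central and $\omega_b=0$ for $b>r$. For an integer $s\geq1$, put $\Lambda_s=\sum_{u\in\mathbb{Q}_{>0}}\g^u\otimes t^{-su}\mathcal{O}_C$. We have
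\[
\omega\in\Lambda_1,\qquad F(\Lambda_s)=\Lambda_{ps},\qquad t^r\Lambda_1\subset\g\otimes\mathcal{O}_C,\qquad T_b\Lambda_s\subset t^{b(s-p)/p}\Lambda_s .
\]
Thus $\Ad(F^{-j}(E))^{\pm1}$ preserves $\Lambda_1$ for $j\geq1$, and acts trivially on $\Lambda_1/\m\Lambda_1$ for $j\geq2$. Let $u_1$ be the first jump. Since $[\g,\g^u]\subset\g^{u+u_1/p}$, we also have
\begin{equation}\label{esmall}
[x,\Lambda_1]\subset\m\Lambda_1\qquad\text{for }x\in\g\otimes t^{-u_1/p}\m .
\end{equation}
This applies to $x=\log F^{-N}(Y)$ for large $N$. By \eqref{eY}, $\Ad(Y)^{-1}$ preserves $\Lambda_1$, and
\begin{equation}\label{eOm}
\Ad(Y)^{-1}\omega\equiv F^{-1}(\Xi)\pmod{\m\Lambda_1}.
\end{equation}

Let $E(h)$ be obtained by substituting $t(1+h)$ for $t$, and write
\[
E^{-1}E(h)=\exp(A),\qquad A=\sum_{j\geq1}A_jh^j .
\]
All $A_j$ lie in $\mathfrak h$. Taking the logarithmic derivative with respect to $h$ gives
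\[
\sum_{i=0}^{p-2}\frac{(-\ad A)^i(dA/dh)}{(i+1)!}=\sum_b(1+h)^{-b-1}t^{-b}\omega_b .
\]
So $A_1=\omega$, and by induction on $j<p$, the element $A_j$ is a $k$-linear combination of brackets of at most $j$ elements $t^{-b}\omega_b$. The same holds for $j\geq p$, since $\g$ has class less than $p$. As \eqref{esmall} applies to $x=t^{r-b}\omega_b$, we get $t^{r(j-1)}A_j\in\m\Lambda_1$ for all $j\geq2$.

Now put $h=t^r\eta$. The series $A$ converges because $\dim_k\mathfrak h$ is finite. By \eqref{eOm},
\[
\Ad(Y)^{-1}A\equiv t^rF^{-1}(\Xi)\,\eta\equiv F^{-1}(\Xi_{pr})\,\eta\pmod{\g\otimes B^{\circ\circ}}.
\]
Lemma \ref{ltool} completes the proof.
\end{proof}

\section{Realization of the Filtrations}\label{s5}

In this section the perfect field $k$ is infinite, and $G$ is a group of order $p^n$. We first state the theorems.

\begin{theo}\label{tA}
A Lazard filtration of $G$ is a ramification filtration if and only if the restricted Lie algebra $\Gr G$ is generated by the $\Gr^aG$ with $a$ an integer prime to $p$.
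\end{theo}

\begin{theo}\label{tB}
Let $p=2$. Consider a filtration of $G$ with $n$ distinct jumps $u_1<\cdots<u_n$, such that the sums $u_i+u_j$ $(1\leq i\leq j<n)$ are pairwise distinct. It is a ramification filtration if and only if it is a Lazard filtration and $\Gr G$ is generated in odd degrees.

In particular, a filtration in general position is a ramification filtration if and only if it is a Lazard filtration whose jumps are odd integers.
\end{theo}

Fix a chief series $G=G_1\supset\cdots\supset G_{n+1}=\{1\}$. Each rational point of the chamber $\{0<u_1<\cdots<u_n\}\subset\mathbb{R}^n$ defines a filtration with jumps $u_i$ and $G^{u_i}=G_i$. This is a Lazard filtration if and only if the point lies in the convex polyhedral cone $\mathcal C$ cut out in the chamber by
\begin{equation}\label{econe}
u_l\geq u_i+u_j\ \text{ whenever }[G_i,G_j]\not\subset G_{l+1},\qquad u_l\geq pu_i\ \text{ whenever }G_i^p\not\subset G_{l+1}.
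\end{equation}
The cone $\mathcal C$ contains all points with $u_{i+1}\geq pu_i$ for every $i$.

\begin{theo}\label{tC}
Let $\mathcal U$ be an open cone in the chamber. All integral points of $\mathcal U$ with coordinates prime to $p$ define ramification filtrations if and only if $\mathcal U\subset\mathcal C$.
\end{theo}

\begin{theo}\label{tD}
Let $p$ be odd, and let $G$ have exponent $p$ and class $c<p$.
\begin{enumerate}[(a)]
\item A ramification filtration of $G$ in general position has integral jumps and satisfies \eqref{eI}.
\item Suppose that a filtration of $G$ has integral jumps and satisfies \eqref{eI}, and that no nonempty sum of at most $c$ jumps, with repetitions allowed, is divisible by $p$. Then it is a ramification filtration.
\end{enumerate}
\end{theo}

The congruence condition in (b) holds when all jumps are $1$ modulo $p$, and every nonempty open cone contains such vectors. So the cone defined by \eqref{eI} cannot be replaced by a smaller closed cone in (a).

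We need one more lemma. Consider a filtration of $G$ with $n$ distinct jumps $u_1<\cdots<u_n$. The subgroup $Z=G^{u_n}$ has order $p$, so it is central. Suppose that the filtration of $G/Z$ is a Lazard filtration and that of $G$ is not. Let $W$ be the largest of the numbers
\begin{equation}\label{eW}
\wt(x)+\wt(y)\quad(1\neq[x,y]\in Z),\qquad p\wt(x)\quad(1\neq x^p\in Z).
\end{equation}
Then $W>u_n$, and moving the last jump from $u_n$ to $W$ gives a Lazard filtration.

\begin{lemm}\label{lfail}
In this situation, suppose that one of the following conditions holds.
\begin{enumerate}[(i)]
\item $p=2$, and the sums $u_i+u_j$ $(i\leq j<n)$ are pairwise distinct.
\item $p$ is odd, the filtration is in general position, its jumps are integers prime to $p$, and $p\mid W$.
\end{enumerate}
Then the original filtration is not a ramification filtration.
\end{lemm}

\begin{proof}
Let $L$ be the graded Lie algebra of the new filtration. Its nonzero components have dimension $1$. By the definition of $W$, either $W=u_i+u_j$ with $i<j<n$ and $[L_{u_i},L_{u_j}]\neq0$, or $W=pu_i$ with $i<n$ and $L_{u_i}^{[p]}\neq0$.

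Suppose that $\rho$ realizes the original filtration. It is filtered for the new one, and $\rho(G_K^W)=\{1\}$. By Proposition \ref{psym}(a), its symbol is a flat element
\[
\omega=X_1+\cdots+X_{n-1},\qquad 0\neq X_l\in L_{u_l}\otimes k,
\]
with no component of degree $W$. We show that $\Psi(\omega)_W\neq0$, which is a contradiction.

In case (i), by \eqref{ePsi}, $\Psi(\omega)_W$ is the component of degree $W$ of
\[
\omega^{[2]}=\sum_lX_l^{[2]}+\sum_{l<l'}[X_l,X_{l'}].
\]
Exactly one of these terms has degree $W$, and it is nonzero.

In case (ii), expand $\Psi(\omega)=(\theta+\omega)^p(1)-\omega$ in the $X_l$. By general position, terms of different multidegrees have different degrees. If $W=pu_i$, it follows that $\Psi(\omega)_W=X_i^{[p]}\neq0$. If $W=u_i+u_j$, we must add up the terms $\theta^\alpha X_i\theta^\beta X_j\theta^\gamma(1)$ with $\alpha+\beta+\gamma=p-2$, and those with $i,j$ exchanged. Since $p\mid W$, they vanish unless $\alpha=\gamma=0$. Hence
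\[
\Psi(\omega)_W=(-u_j)^{p-2}X_iX_j+(-u_i)^{p-2}X_jX_i=u_i^{p-2}[X_i,X_j]\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By Proposition \ref{psym}, the filtration is realized if and only if
\begin{equation}\label{ecrit}
\text{there is a flat }\omega\in L_\Z\otimes k\text{ with }\langle\omega_w\rangle=L_w\text{ for every jump }w.
\end{equation}
Flat elements lie in $L''\otimes k$, so \eqref{ecrit} implies $L=L''$.

Conversely, let $L=L''$. By Lemma \ref{lflat}(b), the polynomial $\lambda\circ\Phi_w$ is nonzero for every jump $w$ and every nonzero $\Fp$-linear form $\lambda$ on $L_w$. There are finitely many such polynomials and $k$ is infinite. So none of them vanishes at a suitable $x\in L'\otimes k$. Then $\omega=\Phi(x)$ satisfies \eqref{ecrit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
The hypothesis on the jumps and the property of being a ramification filtration both pass to $G/G^{u_n}$. By induction on $n$ and Lemma \ref{lfail}(i), a ramification filtration satisfying the hypothesis is a Lazard filtration. The first assertion now follows from Theorem \ref{tA}.

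For a Lazard filtration in general position, no jump is a sum of two jumps. So the bracket and the square map of $\Gr G$ vanish, and $\Gr G$ is generated in odd degrees if and only if all jumps are odd integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
If $\mathcal U\subset\mathcal C$, apply Theorem \ref{tA}. Otherwise $\mathcal U\setminus\mathcal C$ contains a nonempty open convex cone $\mathcal U'$ which avoids the hyperplanes of Definition \ref{dgp}. It contains integral points in every residue class modulo $p$. For $p=2$ we conclude by Theorem \ref{tB}.

Let $p$ be odd. The ordering of the numbers $u_l$, $u_i+u_j$ and $pu_i$ is constant on $\mathcal U'$. So the least $m$ for which the filtration of $G/G_{m+1}$ is not a Lazard filtration is constant. The number $W$ of \eqref{eW} for this quotient is a fixed linear form, either $pu_i$ or $u_i+u_j$ with $i\neq j$. Choose an integral point of $\mathcal U'$ with coordinates prime to $p$ and with $p\mid W$. By Lemma \ref{lfail}(ii), the filtration of $G/G_{m+1}$ is not realized, so neither is that of $G$.
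\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
By the Lazard correspondence \cite{La}, we have $G=\exp(\g)$ for a Lie algebra $\g$ over $\Fp$ of class $c$. Normal subgroups correspond to ideals, and their commutator subgroups to brackets of ideals.

(a) We may assume $k=\bar k$. Let $\rho$ realize the filtration, and define it by a reduced $E$ with $D_0=0$. Define $\omega$ and $\Xi$ as in Proposition \ref{plie}. We prove by induction on $n$ that the jumps are integers, that \eqref{eI} holds, and that $\omega_b\in\g^b\otimes k$ for all $b$. There is nothing to prove for $n=0$.

The ideal $\mathfrak z=\g^{u_n}$ is central, and the three assertions hold for $\g/\mathfrak z$. Let $I$ be the largest of the numbers $\wt(x)+\wt(y)/p$ for $x,y\in\g$ with $0\neq[x,y]\in\mathfrak z$, or $0$ if there are none. Let $P$ be the largest $b$ with $\omega_b\neq0$. Move the last jump from $u_n$ to
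\[
W=\max(u_n,I,P).
\]
The new filtration satisfies the hypotheses of Proposition \ref{plie}. Since $\rho$ realizes the original filtration, part (b) of that proposition gives
\begin{equation}\label{enz}
\bar\Xi_{pu_l}\neq0\quad(l<n),\qquad\qquad \Xi_{pW}\neq0\iff W=u_n .
\end{equation}

For the new filtration, the bracket induces pairings $\Gr^b\g\times\Gr^s\g\to\Gr^{s+b/p}\g$. These vanish unless $b,s\in\{u_1,\ldots,u_{n-1}\}$. By general position, no $u_l$ has the form $u_j+u_i/p$. So Proposition \ref{plie}(a) gives $\bar\Xi_{pu_l}=F(\bar\omega_{u_l})$, and $\bar\omega_{u_l}\neq0$ for $l<n$.

Suppose $W=I$. Then $W=u_j+u_i/p$ for some $i,j<n$ such that the pairing $\Gr^{u_i}\g\times\Gr^{u_j}\g\to\mathfrak z$ is nonzero. By general position, $W\neq u_n$, and $W$ has no other expression of this form. The number $m=pW$ is an integer, and \eqref{eXi} and \eqref{enz} give
\[
0=m\,\Xi_m=[\bar\omega_{u_i},\bar\Xi_{pu_j}].
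\]
This is impossible, since both arguments are nonzero vectors in spaces of dimension $1$.

Hence $W>I$. Then all the pairings with values in $\Gr^W\g=\mathfrak z$ vanish, so $\Xi_{pW}=F(\omega_W)$. If $W>u_n$, then $W=P$ and $\omega_W\neq0$, contrary to \eqref{enz}. So $W=u_n$, and the filtration has not been changed. Finally, \eqref{enz} gives $\omega_{u_n}\neq0$, so $u_n$ is an integer.

(b) Choose $\xi_u\in\g^u\otimes k$ for each jump $u$, and put $\omega=\sum_ut^{-u}\xi_u$. The Lie algebra $\mathfrak h$ over $k$ generated by the $t^{-u}\xi_u$ is graded by the powers of $t$. By hypothesis, all exponents occurring in it are prime to $p$, so $\theta$ is invertible on $\mathfrak h$. We can therefore solve \eqref{edlog} degree by degree, and find a unique $D\in\mathfrak h$ such that $E=\exp(D)$ has logarithmic derivative $\omega$. This $E$ is reduced, and Proposition \ref{plie} applies.

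Since $\g^u$ is central modulo $\g^{u+}$, the class of $\Xi-F(\omega)$ modulo $\g^{u+}$ depends only on $D$ and $\omega$ modulo $\g^u$. So it depends only on the $\xi_{u'}$ with $u'<u$. By choosing the $\xi_u$ in increasing order of $u$, we can thus give each $\bar\Xi_{pu}$ any value in $\Gr^u\g\otimes k$. As $k$ is infinite, we can arrange that $\langle\bar\Xi_{pu}\rangle=\Gr^u\g$ for all $u$. The resulting $\rho$ realizes the filtration.
\end{proof}

We give three consequences. Let $G_{(m)}$ denote the $m$-th term of the Zassenhaus filtration of a pro-$p$ group $G$.

\begin{coro}\label{cZ}
Every finite $p$-group $G$ is the Galois group of a totally ramified extension of $K$ with $G^u=G_{(\lceil u\rceil)}$ for all $u>0$. The same holds for every pro-$p$ group with $d<\infty$ generators, if $k$ has transcendence degree at least $d$ over $\Fp$.
\end{coro}

\begin{proof}
The Zassenhaus filtration is a Lazard filtration whose restricted Lie algebra is generated in degree $1$ (\cite{Je}, \cite{La}), so Theorem \ref{tA} applies. In the pro-$p$ case, take $x\in L_1\otimes k$ with algebraically independent coordinates. Then $\Phi(x)$ satisfies \eqref{ecrit} for every finite quotient $G/G_{(m)}$. Proposition \ref{psym}(b) gives compatible homomorphisms with these symbols, and we pass to the limit.
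\end{proof}

The next statement is of Hasse--Arf type. It applies to every ramification filtration, including those with non-integral jumps.

\begin{coro}\label{chull}
Let $(G^u)$ be any ramification filtration of $G$. There is a smallest Lazard filtration $(\hat G^u)$ with $\hat G^u\supset G^u$ for all $u$. Its jumps are integers, and it is again a ramification filtration.
\end{coro}

\begin{proof}
Allow real jumps for the moment. A rescaled Zassenhaus filtration contains $(G^u)$. So we can define $(\hat G^u)$ as the intersection of all Lazard filtrations containing $(G^u)$. Let $L$ be its graded Lie algebra, and $L^*$ the restricted subalgebra generated by the images of the $G^u$ in the $L_u$.

Suppose that $L^*\neq L$, and let $w$ be the least degree in which they differ. Lower by a small $\epsilon>0$ the weights of the elements of $\hat G^w$ whose classes are not in $L^*_w$. If such an element is $[x,y]$, then $\wt(x)+\wt(y)<w$ by the choice of $w$. Likewise, if it is $x^p$, then $p\wt(x)<w$. Moreover, it does not lie in $G^w$. So we obtain a smaller Lazard filtration containing $(G^u)$, which is a contradiction.

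Thus $L=L^*$, and in particular the jumps are rational. A homomorphism realizing $(G^u)$ is filtered for $(\hat G^u)$. By Proposition \ref{psym}(a) and Lemma \ref{lflat}(a), we have $L^*\subset L''$. So $L=L''$, and Theorem \ref{tA} applies.
\end{proof}

\begin{coro}\label{ccount}
Let $G$ have order $2^n>1$. The number of ramification filtrations of $G$ with last jump at most $X$ is $c(G)X^n+O(X^{n-1})$, where
\[
c(G)=2^{-n}\sum\operatorname{vol}\{u\in\mathcal C\mid u_n\leq1\}\in\mathbb{Q}_{>0}.
\]
The sum runs over the chief series of $G$, and $\mathcal C$ is the cone \eqref{econe}.
\end{coro}

\begin{proof}
A filtration is determined by a chief series refining it and by its vector of jumps with multiplicity. For a ramification filtration this vector lies in $2^{-n}\Z^n$. So only $O(X^{n-1})$ of those counted are not in general position. By Theorem \ref{tB}, the others correspond to the points with odd coordinates in the cones $\mathcal C$, away from the hyperplanes.
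\end{proof}

\begin{rema}
(a) The criterion \eqref{ecrit}, and all the necessary conditions above, also hold for finite $k$. The existence statements hold once $k$ is large enough in terms of the filtration. If a Lazard filtration has $n$ distinct jumps which are integers prime to $p$, then every element of $L\otimes k$ is flat, and \eqref{ecrit} holds for every $k$.

(b) Let $K_0$ be a complete discrete valuation field of characteristic $0$, with residue field $k$ and absolute ramification index $e$. By Deligne \cite{De}, there is an isomorphism $G_{K_0}/G_{K_0}^e\simeq G_K/G_K^e$ preserving the upper numbering. So Theorems \ref{tA}, \ref{tB} and \ref{tD} hold over $K_0$ for filtrations whose jumps are less than $e$.
\end{rema}

\begin{exam}
\begin{enumerate}
\item Let $G$ be the quaternion group of order $8$. By Theorem \ref{tB}, jumps $u_1<u_2<u_3$ occur if and only if $u_1,u_2$ are odd and $u_3$ is either $2u_2$ or a larger odd integer. This agrees with \cite{El}. It is also shown there that $u_1=u_2$ and $u_3=3u_1/2$ can occur, so the hypothesis on the jumps in Theorem \ref{tB} cannot be dropped.

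\item Let $G$ be the dihedral group of order $2^n$, $n\geq3$, generated by a rotation $s$ and a reflection $\tau$. Take $G_2=\langle s^2,\tau\rangle$, and $G_l=\langle s^{2^{l-2}}\rangle$ for $l\geq3$. Jumps in general position occur for this series if and only if they are odd and
\[
u_3>u_1+u_2,\qquad u_{l+1}>2u_l\quad(3\leq l<n).
\]

\item Let $2\leq d<p$, and let $G=G(d,\Fp)$ be the group of maximal class studied in \cite{Im1}. Its Lie algebra has a basis $X,Y_1,\ldots,Y_d$ whose only nonzero brackets are $[X,Y_j]=Y_{j+1}$ for $j<d$. Give these elements the weights $m<r_1<\cdots<r_d$. Conditions \eqref{eL} and \eqref{eI} become
\[
r_{j+1}\geq r_j+m\qquad\text{and}\qquad r_{j+1}\geq r_j+\frac mp\qquad(1\leq j<d),
\]
respectively. In the first cone, all vectors of integers prime to $p$ occur. In the second, all vectors of integers congruent to $1$ modulo $p$ occur, and no vector in general position occurs outside it. The second inequality agrees with the formula in the main theorem of \cite{Im1}.
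\end{enumerate}
\end{exam}

\begin{thebibliography}{99}
\bibitem{AS} A. Abbes and T. Saito, Ramification of local fields with imperfect residue fields, Amer. J. Math. 124 (2002), 879--920.
\bibitem{Ab1} V. Abrashkin, Ramification filtration of the Galois group of a local field, Proc. St. Petersburg Math. Soc. III, Amer. Math. Soc. Transl. Ser. 2, vol. 166, 1995.
\bibitem{Ab2} V. Abrashkin, Ramification filtration and differential forms, arXiv:2105.11968.
\bibitem{Br} J.-L. Brylinski, Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces, Ann. Inst. Fourier 33 (1983), no. 3, 23--38.
\bibitem{De} P. Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.
\bibitem{El} G. G. Elder, Upper ramification sequences of nonabelian extensions of degree $p^3$ in characteristic $p$, arXiv:2303.01984.
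\bibitem{EK} G. G. Elder and K. Keating, Galois scaffolds for $p$-extensions in characteristic $p$, arXiv:2308.02775.
\bibitem{Im1} K. Imai, Ramification groups of some finite Galois extensions of maximal nilpotency class over local fields of positive characteristic, arXiv:2102.07928.
\bibitem{Im2} K. Imai, Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices, arXiv:2508.21312.
\bibitem{Ja} N. Jacobson, Lie Algebras, Interscience, 1962.
\bibitem{Je} S. A. Jennings, The structure of the group ring of a $p$-group over a modular field, Trans. Amer. Math. Soc. 50 (1941), 175--185.
\bibitem{La} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.
\bibitem{Mar} M. A. Marshall, Ramification groups of abelian local field extensions, Canad. J. Math. 23 (1971), 271--281.
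\bibitem{Mau} E. Maus, Die gruppentheoretische Struktur der Verzweigungsgruppenreihen, J. Reine Angew. Math. 230 (1968), 1--28.
\bibitem{Mi} H. Miki, On the ramification numbers of cyclic $p$-extensions over local fields, J. Reine Angew. Math. 328 (1981), 99--115.
\bibitem{Pa} I. B. S. Passi, Group Rings and Their Augmentation Ideals, Lecture Notes in Math. 715, Springer, 1979.
\bibitem{Se} J.-P. Serre, Local Fields, Graduate Texts in Math. 67, Springer, 1979.
\end{thebibliography}

\end{document}
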